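\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\qfr}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Iw}{\mathtt{I}}
\newcommand{\bth}{{\boldsymbol{\theta}}}
\newcommand{\alc}{\overline{\mathbf{a}_0}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}

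\begin{document}

\title[On the existence of stable parahoric torsors]{On the existence of stable parahoric torsors on $\mathbb P^1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balaji and Pandey that a stable parahoric torsor of prescribed weights exists on $\PP^1_\CC$ exactly when the trivial bundle with generic flags is stable for these weights. The parabolic degree of a reduction is written as a sum of valuations of its Pl\"ucker vector, by one formula valid on the whole closed alcove. We also deduce the Gromov--Witten inequalities for the stable polytope, and the criterion by reductions of the minus 1 type, with a correction to its wording.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\small
\tableofcontents
\normalsize

\section{Introduction}
Let $G$ be a semisimple simply connected group over $\CC$, with Borel subgroup $B$ and maximal compact subgroup $K_G$. Let $\cR\subset\PP^1$ be finite and non-empty. Prescribing a conjugacy class of $K_G$ at each $x\in\cR$ amounts to giving weights $\bth=\{\theta_x\}_{x\in\cR}$ in the closed Weyl alcove $\alc$. One wants to know when these classes are the local monodromies of an {\em irreducible} homomorphism $\pi_1(\PP^1-\cR)\to K_G$. The weights determine a Bruhat--Tits group scheme $\cG$ on $\PP^1$. The correspondence of Mehta--Seshadri \cite{ms}, as generalized by Balaji--Seshadri \cite{bs} and Balaji--Biswas--Pandey \cite{bbp}, turns the question into that of the existence of a stable $\cG$-torsor. Write $\Delta^s$ (resp.\ $\Delta^{ss}$) for the set of $\bth$ admitting a stable (resp.\ semistable) torsor.

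Without irreducibility, the problem was solved by Agnihotri--Woodward \cite{agni} and Belkale \cite{belkale} for $SU_n$, and by Teleman--Woodward \cite{tw} in general. Stability was treated by Biswas \cite{biswas} in rank two, by Belkale \cite{belkale} for $SU_n$, and by Pandey \cite{pandey} for orthogonal and symplectic groups. The general case is due to Balaji--Pandey \cite{bp} (see also \cite{bp2}; all our comparisons are with \cite{bp}). They pass through the Iwahori group scheme $\cG^\Iw$ and the morphisms of stacks of torsors
\begin{equation}\label{hecke}
\cM(\cG)\longleftarrow\cM(\cG^\Iw)\longrightarrow\cM(G).
\end{equation}
A $\cG^\Iw$-torsor is a $G$-bundle with $B$-structures along $\cR$, and a limiting process, recalled in \S\ref{stab}, equips it with {\em extended weights} $\bth^{ext}$. The purpose of this note is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[\S 3]{bp}}]\label{mt}
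For every $\bth\in\alc^{\,\cR}$ the following are equivalent.
\begin{enumerate}
\item There is a stable $\cG$-torsor of weight $\bth$ on $\PP^1$.
\item The trivial $G$-bundle with some $B$-structures and weight $\bth^{ext}$ is stable.
\item The trivial $G$-bundle with weight $\bth^{ext}$ is stable for all $B$-structures in a dense open subset of $(G/B)^\cR$.
\end{enumerate}
The same holds with ``semistable'' in place of ``stable''.
\end{thm}

The weights are arbitrary real points of the closed alcove, the far wall included. The resulting inequalities for $\Delta^s$ are given in Corollary \ref{polytope}.

A reduction of a $\cG^\Iw$-torsor to a proper parabolic subgroup defines a subbundle of its adjoint bundle. We say that the reduction is {\em of the minus 1 type} if the quotient has parabolic degree $0$ and the vector bundle underlying the quotient has {\em slope} $-1$. Our method also yields the second theorem of \cite{bp}.

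\begin{thm}\label{mt2}
Let $\bth\in\Delta^{ss}$. Then $\bth\notin\Delta^s$ if and only if the trivial $G$-bundle with generic $B$-structures and weight $\bth^{ext}$ has a reduction of the minus 1 type.
\end{thm}

The definition in \cite{bp} has ``degree'' where we have ``slope''. Example \ref{sl3} shows that the change is necessary. It has no bearing on Theorem \ref{mt}.

\subsection{Some remarks on the proof and on earlier work}
As in \cite{bp}, and before it \cite{belkale,tw}, we deform the underlying bundle to the trivial one. In \cite{bp} this rests on three things. The first is a comparison of stability across \eqref{hecke}, which occupies \S\S4--6 there and uses facets of a representation, Hecke modifications of filtered vector bundles and sliding of weights. The second is Ramanathan's deformation theorem \cite[Thm 7.4]{ramdef}. The third is the openness of stability, quoted from \cite[Prop 6.1.2]{pandey}.

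We use none of these results. We express parabolic degrees by a single function $D_\bth$, which is continuous in $\bth$ and does not mention the group scheme. The comparison is then immediate, and the far wall is not a special case. Openness becomes a statement about polynomial vectors of bounded degree. For the deformation, we join a stable torsor to the trivial one by an explicit affine line and apply openness twice, {\em once for the weight $\bth$ and once for the weight $0$}.

The tools are classical. Our valuations are norms in the sense of Goldman--Iwahori \cite{gi}, and on the Lie algebra they give the Moy--Prasad filtrations \cite{mp}. The function $-D_\bth$ is a function field version of Schmidt's height of a subspace \cite{schmidt}. For parabolic bundles as $\RR$-filtered sheaves see \cite{my}; the invariance of their degrees under shifts is in \cite[Appendix]{belkale}. Polynomial vectors with common zeros allowed are Drinfeld's quasi-maps, which Schieder \cite{schieder} uses to study instability of $G$-bundles in families. Our affine line comes from the usual proof that the loop group of $G$ is connected. A stack-theoretic treatment of parahoric stability is given by Heinloth \cite{heinloth}.

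\subsection{Layout}
In \S\ref{setup} we fix notation and recall the definitions. In \S\ref{main} we introduce $D_\bth$, state two propositions about it and deduce Theorem \ref{mt}. These propositions are proved in \S\ref{degrees} and \S\ref{families}. The last section, which is not needed for Theorem \ref{mt}, proves Corollary \ref{polytope} and Theorem \ref{mt2}.

\section{The points of $\cM(\cG)$}\label{setup}
\subsection{Local data}
Fix a maximal torus $T\subset B$, with cocharacter lattice $Y(T)$, Weyl group $W$ and root homomorphisms $u_r$. The alcove $\mathbf a_0\subset Y(T)\otimes\RR$ is defined by $0<(r,\theta)<1$ for all positive roots $r$. Put $A=\CC[[t]]$ and $K=\CC((t))$. For $\theta\in\alc$, the parahoric subgroup
\begin{equation}\label{parahoric}
\mathsf P_\theta=\big\langle\, T(A),\ u_r(f)\ :\ r \text{ a root},\ f\in K,\ \ord f+(r,\theta)\geq0\,\big\rangle\subset G(K)
\end{equation}
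is the group of $A$-points of a smooth group scheme $\cG_\theta$ (cf.\ \cite[\S3]{bbp}). We have $\mathsf P_0=G(A)$. For $\theta\in\mathbf a_0$ we get the Iwahori subgroup $\Iw$, which consists of the elements of $G(A)$ lying in $B$ modulo $t$. By \eqref{parahoric}, $\Iw\subset\mathsf P_\theta$ for all $\theta\in\alc$.

\subsection{Gluing data}\label{gluing}
Let $X=\PP^1$, with a coordinate $z$ such that $\infty\notin\cR$, and let $F=\CC(z)$. Let $A_x$ be the completed local ring at $x\in X$ and $K_x$ its fraction field, with parameter $t=z-x$ or $t=1/z$. {\em We put $\theta_x=0$ for $x\notin\cR$.} The group scheme $\cG$ is $G$ off $\cR$ and $\cG_{\theta_x}$ over $A_x$. Weights in $\mathbf a_0$ at all points of $\cR$ give $\cG^\Iw$.

A {\em datum} is a collection $g=(g_x)_{x\in X}$ with $g_x\in G(K_x)$, and $g_x\in G(A_x)$ for almost all $x$. Gluing produces a $\cG$-torsor $\cE_g$ with a section $e$ over $F$ and sections $e_x=eg_x$ over the $A_x$. Every torsor arises in this way, since it has a section over $F$ by \cite[Thm 1.9]{streg} and over each $A_x$ by smoothness. Changing these sections replaces $g$ by
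\begin{equation}\label{equiv}
g'=(\gamma g_xk_x)_x,\qquad\gamma\in G(F),\quad k_x\in\mathsf P_{\theta_x}.
\end{equation}
This is Weil's description of torsors by double cosets. In particular, we may assume that $g_x=1$ for almost all $x$. If $\cG$ is itself glued by functions $h_x\in G(K_x)$, as is allowed in \cite{bp}, one replaces $g_x$ by $g_xh_x$ throughout.

The same datum defines a $\cG^\Iw$-torsor $\cE^\Iw_g$ and a $G$-bundle $E_g$, and \eqref{hecke} sends $\cE^\Iw_g$ to $\cE_g$ and $E_g$. We view $c\in G^\cR$ as a {\em constant} datum, with $c_x=1$ off $\cR$. Then $\cE^\Iw_c$ is the trivial bundle with $B$-structures $c_xB$.

We shall use two classical facts.
\begin{itemize}
\item[(a)] As $G$ is simply connected, the subgroups $u_r(K)$ generate $G(K)$ \cite{stchev}.
\item[(b)] Every $G$-bundle on $\PP^1$ reduces to $T$ \cite{groth}. It is therefore isomorphic to $E_g$, where $g_\infty=\lambda(t)^{-1}$ for a dominant $\lambda\in Y(T)$ and $g_x=1$ for $x\neq\infty$.
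\end{itemize}

\subsection{Stability and extended weights}\label{stab}
The adjoint bundle of $\cE_g$ has generic fibre $\gfr_F=\gfr\otimes F$ and is a parabolic vector bundle \cite[\S\S5--6]{bbp}. In the trivialization $e_x$, and with $\theta=\theta_x$, its structure is given by the lattices
\[
\gfr_{\theta,a}=\sum_{n+(\mu,\theta)\geq a}A\,t^n\gfr_\mu\qquad(a\in\RR),
\]
where $\mu$ is a root or $0$. Namely, the local sections form $\gfr_{\theta,0}=\mathrm{Lie}(\cG_\theta)$, and for $0\leq a<1$ the part of the fibre of weight at least $a$ is the image of $\gfr_{\theta,a}$. A subspace $\qfr\subset\gfr_F$ is the generic fibre of a unique subbundle. Its {\em parabolic degree} is the degree of this subbundle plus the sum of the induced weights, counted with multiplicity. The torsor is {\em stable} (resp.\ {\em semistable}) if every proper parabolic subalgebra $\qfr\subset\gfr_F$ has parabolic degree $<0$ (resp.\ $\leq0$).

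The weight $\bth^{ext}$ on $\cE_g^\Iw$ is defined in \cite[\S5]{bp} as follows. One takes a sequence $\bth_n\to\bth$ in $\mathbf a_0^\cR$ along which the flags of the adjoint bundle of $\cE^\Iw_g$ do not change, and gives these flags the limits of their weights. (Semi)stability is then defined by the same inequalities \cite[\S6]{bp}.

\section{Main Theorem}\label{main}
Let $V$ be a finite-dimensional $G$-module. Expand $v\in V\otimes K$ as $\sum t^nv_{n,\mu}$, with $v_{n,\mu}\in V$ of weight $\mu$, and set
\begin{equation}\label{nu}
\nu_\theta(v)=\min\{\,n+(\mu,\theta)\ :\ v_{n,\mu}\neq0\,\}.
\end{equation}
Thus $\nu_0=\ord$, and $\nu_\theta(fv)=\ord f+\nu_\theta(v)$ for $f\in K$. Moreover,
\begin{equation}\label{inv}
\nu_\theta(kv)=\nu_\theta(v)\qquad\text{for }k\in\mathsf P_\theta.
\end{equation}
Indeed, $u_r(f)$ acts as $\sum_j f^jX_r^j/j!$, where the root vector $X_r$ adds $r$ to weights. So the generators in \eqref{parahoric} do not decrease $\nu_\theta$, and their inverses are again generators.

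For a datum $g$ and $0\neq v\in V\otimes F$, define the finite sum
\begin{equation}\label{D}
D_\bth(g,v)=\sum_{x\in X}\nu_{\theta_x}(g_x^{-1}v).
\end{equation}
It depends only on the line $Fv$, because a principal divisor has degree zero.

Now take $V=\bigwedge\gfr$. The {\em Pl\"ucker vector} of a subspace is the wedge product of a basis. Let $\cC\subset V$ be the cone of Pl\"ucker vectors of proper parabolic subalgebras, together with $0$. It is closed, being the cone over the disjoint union of the projective varieties $G/Q$, for $B\subset Q\neq G$. Its non-zero $F$-points are the Pl\"ucker vectors of the proper parabolic subalgebras of $\gfr_F$.

\begin{defi}
A datum $g$ is {\em $\bth$-stable} (resp.\ {\em $\bth$-semistable}) if $D_\bth(g,v)<0$ (resp.\ $\leq0$) for all non-zero $v\in\cC(F)$.
\end{defi}

These conditions are invariant under \eqref{equiv}, since $D_\bth(g',\gamma v)=D_\bth(g,v)$ by \eqref{inv}. The next two sections prove the following statements.

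\begin{prop}\label{formula}
Let $\qfr\subset\gfr_F$ be a subspace with Pl\"ucker vector $v$. Its parabolic degree equals $D_\bth(g,v)$, both for $(\cE_g,\bth)$ and for $(\cE^\Iw_g,\bth^{ext})$. Hence each of these is (semi)stable if and only if $g$ is $\bth$-(semi)stable.
\end{prop}

\begin{prop}\label{open}
Let $S$ be an affine variety and let $g_x\in G(K_x\otimes_\CC\CC[S])$ for $x\in X$, with $g_x=1$ for almost all $x$. For every $\bth$, the set of $s\in S$ such that $g(s)$ is $\bth$-stable is Zariski open. The same holds for semistability.
\end{prop}

\begin{proof}[Proof of Theorem \ref{mt}]
By Proposition \ref{formula}, (1) says that some datum is $\bth$-stable, and (2) says that some constant datum is. So (3)$\Rightarrow$(2)$\Rightarrow$(1). Proposition \ref{open}, applied to the irreducible variety $S=G^\cR$, gives (2)$\Rightarrow$(3).

To prove (1)$\Rightarrow$(2), first note that {\em a datum $g$ is $0$-semistable if and only if $E_g$ is trivial}. It suffices to check this for the data in (b). If $\lambda=0$ and $f$ is a non-zero coordinate of $v$, then $D_0(g,v)\leq\sum_x\ord_xf=0$. If $\lambda\neq0$, the Pl\"ucker vector $v$ of $\mathrm{Lie}(B)$ has $D_0(g,v)=\sum_{r>0}(r,\lambda)>0$.

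Now let $g$ be $\bth$-stable, with $g_x=1$ for almost all $x$. By (a), write each remaining $g_x$ as a finite product $\prod_iu_{r_i}(f_i)$, and put
\[
g_x(s)=\prod_iu_{r_i}(sf_i),\qquad s\in\mathbb A^1.
\]
The datum $g(s)$ is $\bth$-stable at $s=1$ and $0$-semistable at $s=0$. Both conditions are open by Proposition \ref{open}, so both hold at some $s$. For this $s$ the bundle $E_{g(s)}$ is trivial, which means that $g_x(s)=\gamma k_x$ for all $x$, with $\gamma\in G(F)$ and $k_x\in G(A_x)$. For $x\in\cR$ let $c_x\in G$ be the value of $k_x$ at $t=0$. Then $c_x^{-1}k_x\in\Iw\subset\mathsf P_{\theta_x}$. So the constant datum $c$ is related to $g(s)$ by \eqref{equiv}, and is $\bth$-stable.

The argument for semistability is identical.
\end{proof}

Let $P\supset B$ be a maximal parabolic subgroup, with fundamental weight $\omega_P$, and let $Y_w\subset G/P$ be the closure of the cell $BwP/P$. For $d\geq0$ and $\mathbf w=(w_x)\in(W/W_P)^\cR$, let $M_d(c,\mathbf w)$ be the set of maps $\phi:X\to G/P$ of degree $d$ with $\phi(x)\in c_xY_{w_x}$ for all $x\in\cR$. As in \cite{tw}, the Gromov--Witten number $n_d(\mathbf w)$ is the cardinality of this set for generic $c$ if that is finite, and is zero otherwise. We prove the following in \S\ref{deformation}.

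\begin{Cor}[{\cite[\S3]{bp}}]\label{polytope}
A weight $\bth$ lies in $\Delta^s$ if and only if
\begin{equation}\label{ineq}
\sum_{x\in\cR}(w_x\omega_P,\theta_x)<d
\end{equation}
for every triple $(P,d,\mathbf w)$ with $n_d(\mathbf w)\neq0$.
\end{Cor}

\section{Parabolic degrees as sums of valuations}\label{degrees}
\begin{proof}[Proof of Proposition \ref{formula}]
Fix $x\in X$, put $\theta=\theta_x$, and work in the trivialization $e_x$. Multiplying a basis of weight vectors of $\gfr$ by suitable powers of $t$, we get an $A$-basis $\xi_1,\xi_2,\ldots$ of $\gfr_{\theta,0}$ whose valuations $a_i=\nu_\theta(\xi_i)$ satisfy $0\leq a_1\leq a_2\leq\cdots<1$. These are the parabolic weights at $x$.

Let $m=\dim\qfr$. By row reduction in the fibre, the subbundle defined by $\qfr$ has an $A$-basis $\eta_1,\ldots,\eta_m$ with
\[
\eta_j\in\xi_{i_j}+\sum_{i>i_j}\CC\,\xi_i+t\,\gfr_{\theta,0},\qquad i_1<\cdots<i_m.
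\]
The induced weights are $a_{i_1},\ldots,a_{i_m}$. Since $\nu_\theta\geq1$ on $t\gfr_{\theta,0}$, we have $\nu_\theta(\eta_j)=a_{i_j}$, and so $\nu_\theta(\eta_1\wedge\cdots\wedge\eta_m)\geq\sum_j a_{i_j}$. Equality holds, because the coefficient of $\xi_{i_1}\wedge\cdots\wedge\xi_{i_m}$ is $1$ modulo $t$. Writing $g_x^{-1}v=f_x\,\eta_1\wedge\cdots\wedge\eta_m$, we obtain
\[
\nu_{\theta_x}(g_x^{-1}v)=\ord f_x+(\text{sum of the induced weights at }x).
\]
Here $\ord f_x$ is the order at $x$ of $v$, viewed as a rational section of the determinant of the subbundle. Summing over $x$ proves the assertion for $(\cE_g,\bth)$.

Apply this to the weights $\bth_n$ of \S\ref{stab}, whose group scheme is $\cG^\Iw$. By the definition of $\bth^{ext}$, the parabolic degree of $\qfr$ for $(\cE^\Iw_g,\bth^{ext})$ is $\lim_n D_{\bth_n}(g,v)$. This equals $D_\bth(g,v)$, since \eqref{nu} is a minimum of finitely many affine functions of $\theta$, one for each $\mu$ that occurs.
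\end{proof}

\section{(Semi)stability in families}\label{families}
Call a polynomial vector $v\in V[z]$ {\em primitive} if it has no zero on $\mathbb A^1$. Every line in $V\otimes F$ has a primitive generator, unique up to $\CC^\times$.

\begin{proof}[Proof of Proposition \ref{open}]
We show that for every $a\in\RR$ the set
\[
S_a=\{s\in S\ :\ D_\bth(g(s),v)\geq a\text{ for some non-zero }v\in\cC(F)\}
\]
is closed. The case $a=0$ gives the assertion for stability. The values of $D_\bth$ lie in finitely many cosets of $\ZZ$, so a small $a>0$ gives it for semistability.

Choose a finite set $\Sigma\supset\cR\cup\{\infty\}$ outside which $g_x=1$. For $0\neq v\in V[z]$ put
\[
D'(s,v)=\sum_{x\in\Sigma}\nu_{\theta_x}(g_x(s)^{-1}v).
\]
The terms omitted from \eqref{D} are $\ord_xv\geq0$. Hence $D'(s,v)\leq D_\bth(g(s),v)$, with equality if $v$ is primitive. The matrices $g_x(s)$ have poles of order bounded independently of $s$, and $\nu_{\theta_x}-\ord_x$ is bounded. So there is a constant $b$ such that, for all $s$ and all primitive $v$,
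\[
D'(s,v)\leq b+\sum_{x\in\Sigma}\ord_xv=b-\deg v.
\]
Fix a positive integer $N\geq b-a$. It follows that $S_a$ is the projection to $S$ of
\[
Z=\{(s,[v])\in S\times\PP(V[z]_{\leq N})\ :\ v\in\cC(F),\ D'(s,v)\geq a\}.
\]
The condition $v\in\cC(F)$ is closed. By \eqref{nu}, an inequality $\nu_{\theta_x}(g_x(s)^{-1}v)\geq a'$ expresses the vanishing of certain Laurent coefficients, which are regular in $s$ and linear in $v$. Thus each term of $D'$ is upper semicontinuous in the Zariski topology, and so is their finite sum. Therefore $Z$ is closed. As projective space is complete, $S_a$ is closed.
\end{proof}

This completes the proof of Theorem \ref{mt}.

\section{Isolated reductions and the Proof of Theorem \ref{mt2}}\label{deformation}
\subsection{Degrees on the trivial bundle}
Fix $c\in G^\cR$. A reduction of $\cE^\Iw_c$ to a proper parabolic subgroup $Q\supset B$ is an $F$-point of $G/Q$, or equivalently a map $\phi:X\to G/Q$. Its {\em position} $\mathbf w$ is defined by $\phi(x)\in c_xBw_xQ/Q$ for $x\in\cR$.

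Let $v_0$ be a non-zero vector of a $G$-module $V$ on which $Q$ acts by a character $\chi$. Then $\phi\cdot v_0$ spans a line subbundle $L_\chi=\phi^*(G\times^Q\CC_\chi)$ of $V\otimes\cO_X$. Let $v$ generate its generic fibre. For $x\in\cR$, lift $\phi$ over $A_x$ to an element $k\in c_x\Iw\,\dot w_x$, where $\dot w_x\in G$ represents $w_x$. Then $v=fkv_0$ with $\ord f=\ord_xv$, so \eqref{inv} gives $\nu_{\theta_x}(c_x^{-1}v)=\ord_xv+(w_x\chi,\theta_x)$. Hence
\begin{equation}\label{twdeg}
D_\bth(c,v)=\deg L_\chi+\sum_{x\in\cR}(w_x\chi,\theta_x).
\end{equation}
If $Q=P$ is maximal, $\chi=\omega_P$ and $\phi$ has degree $d$, this number is
\[
\delta(\phi):=\sum_{x\in\cR}(w_x\omega_P,\theta_x)-d.
\]

The right side of \eqref{twdeg} is additive in $\chi$. The character of the Pl\"ucker vector of $\mathrm{Lie}(Q)$ is the sum of the roots of $Q$, which is a combination with positive coefficients of the $\omega_P$ for $P\supset Q$. So {\em $c$ is $\bth$-stable (resp.\ $\bth$-semistable) if and only if $\delta(\phi)<0$ (resp.\ $\leq0$) for all maximal $P$ and all $\phi:X\to G/P$}. This is the condition of \cite{tw}, now on the closed alcove.

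If $Y_{w'}\subset Y_w$, then $w'\omega_P-w\omega_P$ is a sum of positive roots. As the $\theta_x$ are dominant,
\begin{equation}\label{mono}
\delta(\psi)\geq\sum_{x\in\cR}(w_x\omega_P,\theta_x)-d\qquad\text{for all }\psi\in M_d(c,\mathbf w).
\end{equation}

\subsection{Reductions of least degree}
In \cite{tw}, finiteness of the relevant set of maps comes from the canonical reduction of an unstable bundle. That reduction gives no information about a semistable bundle which is not stable. We use instead an elementary form of Mori's bend-and-break \cite{mori}.

\begin{prop}\label{isolated}
If $c$ is not $\bth$-stable, there are a maximal $P$ and a map $\phi:X\to G/P$, of degree $d$ and position $\mathbf w$ say, such that $\delta(\phi)\geq0$ and $M_d(c,\mathbf w)$ is finite.
\end{prop}
\begin{proof}
Fix $y\in\cR$, and fix $P$ admitting a map with $\delta\geq0$. Among these maps take those of least degree $d$, and among the latter take $\phi$ with $\dim Y_{w_y}$ least. Embed $G/P$ in $\PP(V)$, where $V$ is irreducible of highest weight $\omega_P$. Let $Z\subset\PP(V[z]_{\leq d})$ consist of the $[v]$ such that $v$ takes values in the cone over $G/P$, the value $v(y)$ lies in the cone over $c_yY_{w_y}$, and
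\[
\sum_{x\in\cR}\nu_{\theta_x}(c_x^{-1}v)\geq d.
\]
As in \S\ref{families}, $Z$ is closed. For the primitive vector of a map $\psi\in M_d(c,\mathbf w)$ the displayed sum is $\delta(\psi)+d$. So $M_d(c,\mathbf w)$ injects into $Z$ by \eqref{mono}.

Any $[v]\in Z$ defines, after removal of its zeros, a map $\psi$ of degree at most $d$ with $\delta(\psi)=D_\bth(c,v)\geq d-\deg v\geq0$. By the minimality of $d$, the vector $v$ is primitive, so $v(y)\neq0$. By the minimality of $\dim Y_{w_y}$, the point $[c_y^{-1}v(y)]$ lies in the cell $Bw_yP/P$. Its coordinate of weight $w_y\omega_P$ is therefore non-zero. Thus the projective variety $Z$ misses a hyperplane, and so is finite.
\end{proof}

For given $\bth$, only finitely many triples $(P,d,\mathbf w)$ violate \eqref{ineq}. Below, $c$ is taken generic for all of them at once.

\begin{proof}[Proof of Corollary \ref{polytope}]
By Theorem \ref{mt}, $\bth\in\Delta^s$ if and only if a generic $c$ is $\bth$-stable. If a triple with $n_d(\mathbf w)\neq0$ violates \eqref{ineq}, then $M_d(c,\mathbf w)$ is non-empty, and $c$ is not $\bth$-stable by \eqref{mono}. Conversely, if $c$ is not $\bth$-stable, Proposition \ref{isolated} gives a triple violating \eqref{ineq} for which $M_d(c,\mathbf w)$ is finite and non-empty. Then $n_d(\mathbf w)\neq0$.
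\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
The adjoint bundle has parabolic degree $0$, by Proposition \ref{formula} for $\qfr=\gfr_F$. So a quotient has parabolic degree $0$ exactly when the subbundle does. If $\bth\in\Delta^s$, a generic $c$ is $\bth$-stable and has no such reduction.

Let $\bth\in\Delta^{ss}\setminus\Delta^s$. By Theorem \ref{mt}, a generic $c$ is $\bth$-semistable and not $\bth$-stable. The map $\phi$ of Proposition \ref{isolated} then has $\delta(\phi)=0$, hence parabolic degree $0$. The adjoint bundle of $\cE^\Iw_c$ is the sheaf of sections of $\gfr\otimes\cO_X$ with value in $\Ad(c_x)\mathrm{Lie}(B)$ at each $x\in\cR$. The quotient $N_\phi$ defined by $\phi$ is the image of this sheaf in $\phi^*T_{G/P}$. We get an exact sequence
\begin{equation}\label{normal}
0\to N_\phi\to\phi^*T_{G/P}\to\bigoplus_{x\in\cR}N_x\to0,
\end{equation}
where $N_x$, supported at $x$, is the normal space at $\phi(x)$ to the cell $c_xBw_xP/P$.

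We finish with the standard transversality argument (cf.\ \cite[\S3]{bk}). As $T_{G/P}$ is globally generated, its pull-backs to $X$ have no $H^1$. So the space of maps of degree $d$ is smooth, with tangent space $H^0(\phi^*T_{G/P})$ at $\phi$. By Kleiman's theorem \cite{kleiman}, a morphism from a smooth complex variety to a homogeneous space is transverse to a generic translate of any given smooth subvariety. Hence evaluation along $\cR$ is transverse to $\prod_x c_xBw_xP/P$. The inverse image of this product contains $\phi$ and is finite. Therefore $H^0(\phi^*T_{G/P})\to\bigoplus_xN_x$ is bijective, and $H^0(N_\phi)=H^1(N_\phi)=0$. It follows that $N_\phi\simeq\cO(-1)^{\oplus\dim G/P}$, which has slope $-1$.
\end{proof}

\begin{ex}\label{sl3}
Theorem \ref{mt2} fails if $N_\phi$ is required to have total degree $-1$. Take $G=\mathrm{SL}_3$, $\cR=\{x_1,x_2,x_3\}$ and generic flags. Let $\theta_{x_i}=a_i(1,0,-1)$, with $(a_1,a_2,a_3)=(\frac18,\frac18,\frac14)$. Consider a map $\phi$ of degree $d$ to $\PP^2$ or its dual, whose value at $x_i$ lies in the cell of codimension $m_i\in\{0,1,2\}$. Then
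\[
\delta(\phi)=\tfrac18(m_1+m_2+2m_3)-\tfrac12-d.
\]
This is negative if $d\geq1$. If $d=0$, genericity gives $m_1+m_2+m_3\leq2$, so $\delta(\phi)\leq0$, with equality exactly for $(m_i)=(0,0,2)$. Thus $\bth\in\Delta^{ss}\setminus\Delta^s$. The reductions of parabolic degree $0$ are the constant ones given by the line of the third flag, by its plane, and by the whole flag. By \eqref{normal}, their bundles $N_\phi$ have degrees $-2$, $-2$ and $-3$.
\end{ex}

\end{document}
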